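# A short proof of the reduction theorem for locally *s*-distance transitive graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Devillers, Giudici, Li and Praeger proved that, for $s\ge2$, a nondegenerate, nonbasic, locally $s$-distance transitive graph is either complete multipartite or a normal cover of a basic graph. We give a proof of about one page, starting from the definitions. The main observation is that a failure of the covering property immediately produces a triangle, and this triangle determines the whole graph. The argument also extends the theorem to infinite graphs.

## 1. The theorem and its history

Graphs are simple, undirected and connected. They are finite except in Section 4. We write $\Gamma_i(v)$ for the set of vertices at distance $i$ from $v$, and $K_{m[b]}$ for the complete multipartite graph with $m$ parts of size $b$. The following definitions are those of [2].

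Let $G\le\operatorname{Aut}(\Gamma)$. We say that $\Gamma\in\mathsf{LDT}(s)$ *relative to* $G$ if, for every vertex $v$, the stabiliser $G_v$ is transitive on each nonempty set $\Gamma_i(v)$ with $1\le i\le s$. Neither vertex-transitivity nor a lower bound on the diameter is assumed.

For $N\trianglelefteq G$, the *normal quotient* $\Gamma_N$ has the $N$-orbits as vertices. Two distinct orbits are adjacent if some edge of $\Gamma$ joins them. This graph is connected, and $G$ acts on it by automorphisms. We say that $\Gamma$ *covers* $\Gamma_N$ if, whenever $B$ and $C$ are adjacent orbits, each vertex of $B$ has exactly one neighbour in $C$.

A graph is *degenerate* if it is a star, where $K_1$ and $K_2$ count as stars. A graph $\Gamma\in\mathsf{LDT}(s)$ relative to $G$ is *$G$-basic* if it is nondegenerate and $\Gamma_N$ is degenerate for every nontrivial $N\trianglelefteq G$.

**Theorem** ([2, Theorem 1.2]). *Let $s\ge2$ and let $\Gamma\in\mathsf{LDT}(s)$ relative to $G$. Suppose that $\Gamma$ is nondegenerate, not $G$-basic, and not isomorphic to $K_{m[b]}$ with $m\ge3$, $b\ge2$. Then there is a nontrivial $N\trianglelefteq G$ such that $\Gamma$ covers $\Gamma_N$, and $\Gamma_N$ lies in $\mathsf{LDT}(s)$ relative to $G/N$ and is $(G/N)$-basic.*

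### Previous work

The theorem follows the reductions of Smith [9] for distance transitive graphs, Praeger [8] for $2$-arc transitive graphs, and Giudici, Li and Praeger [3] for locally $s$-arc transitive graphs. The only earlier proof I know is the original one. Later papers, including papers from 2026, quote its key step, [2, Lemma 5.3], without reproving it; see [5, Lemma 3.1], [7, Proposition 2.7] and [4, Section 2].

The original proof depends on twelve auxiliary results. In the numbering of the arXiv version, these are Lemmas 2.3, 2.4, 2.6, 2.10–2.12 and 5.1–5.3, Propositions 3.1 and 4.1, and Theorem 5.4. Its core is an analysis of invariant partitions in which some block contains two vertices at distance $2$. Such a block is shown to contain all vertices at even distance from these two. Bipartite and nonbipartite graphs are then treated separately, the latter by studying shortest paths of arbitrary odd length between blocks. Finally, a semiregularity argument identifies the group induced on the quotient.

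### What is new

The contribution is the proof in Section 2. It has two lemmas and uses no outside result. There are three simplifications.

1. **One triangle replaces the case analysis.** If a nondegenerate quotient is not covered, a path of length $2$ in it lifts to two sides of a triangle. This gives vertex-transitivity and puts every edge in a triangle, from which diameter $2$ follows at once. Bipartiteness, parity of distances and the subgroup $G^+=\langle G_v\mid v\in V\Gamma\rangle$ are never needed.
2. **One identity replaces the preliminary theory of quotients.** Lemma 1 shows both that the quotient inherits local distance transitivity and that the orbits contain no edges.
3. **Semiregularity is unnecessary.** The maximal choice of $N$, which is needed anyway, already makes $G/N$ faithful on the quotient.

Section 3 recovers the more detailed statements of [2] in a few lines. Section 4 removes the finiteness hypothesis, an extension I have not seen stated. Neither section is needed for the Theorem.

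Path lifting and the choice of a maximal $N$ are standard, and both are used in [2]. Shortening a geodesic of length $3$ through a common neighbour of its ends also appears in [2, Lemma 5.2], and is familiar from the theory of imprimitive distance-regular graphs (see [1, Section 4.2]). Our Step 3 is close to Olariu's characterisation of paw-free graphs [6], although we do not use that result.

## 2. The proof

Let $s\ge2$ and let $\Gamma\in\mathsf{LDT}(s)$ relative to $G$. In the two lemmas, $N$ is any normal subgroup of $G$. We put $\Sigma=\Gamma_N$ and write $\bar v$ for the $N$-orbit of $v$.

If $B$ and $C$ are adjacent orbits, then every vertex of $B$ has a neighbour in $C$, because $N$ is transitive on $B$ and preserves $C$. Hence every path in $\Sigma$ starting at $\bar v$ lifts to a path in $\Gamma$ starting at $v$.

**Lemma 1.** *If $1\le i\le s$ and $\Sigma_i(\bar v)$ is nonempty, then*
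$$\Sigma_i(\bar v)=\{\bar w : w\in\Gamma_i(v)\}.$$
*In particular, $G_v$ is transitive on $\Sigma_i(\bar v)$.*

*Proof.* A shortest path of length $i$ starting at $\bar v$ lifts to a path starting at $v$. The lift is also a shortest path, since passing to $\Sigma$ does not increase distances. So the left side is contained in the right side. The left side is nonempty and $G_v$-invariant, and the right side is a single $G_v$-orbit, so they are equal. ∎

**Lemma 2.** *If $\Sigma$ is not a star, then no $N$-orbit contains an edge, and either $\Gamma$ covers $\Sigma$, or $\Gamma\cong K_{m[b]}$ with $m\ge3$, $b\ge2$ and the parts are the $N$-orbits.*

*Proof.* Every vertex of $\Sigma$ has a neighbour, so Lemma 1 with $i=1$ shows that no $N$-orbit contains an edge.

Suppose that $\Gamma$ does not cover $\Sigma$. Then two distinct vertices $u,u'$ of some $N$-orbit have a common neighbour. They are not adjacent, so $u'\in\Gamma_2(u)$. Since $G_u$ preserves $\bar u$ and is transitive on $\Gamma_2(u)$, we have
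$$\Gamma_2(u)\subseteq\bar u. \tag{$*$}$$

*Step 1: $u$ lies in a triangle.* As $\Sigma$ is connected and not a star, some neighbour of $\bar u$ has a neighbour other than $\bar u$. Lifting gives a path $u,v,w$ with $w\notin\bar u$. By $(*)$, $w$ is adjacent to $u$.

*Step 2: $G$ is transitive on vertices and on edges.* An element of $G_v$ takes $u$ to $w$, and elements of $G_u$ take $w$ to every neighbour of $u$. So the orbit $u^G$ contains all neighbours of $u$, and hence all neighbours of each of its members. By connectivity, $G$ is vertex-transitive. It is then edge-transitive, since $G_u$ is transitive on $\Gamma_1(u)$. Consequently $(*)$ holds at every vertex, and every edge lies in a triangle.

*Step 3: $\Gamma$ has diameter $2$.* Otherwise there is a shortest path $x_0,x_1,x_2,x_3$. Let $y$ be a common neighbour of $x_1$ and $x_2$. By $(*)$ we have $x_2\in\bar x_0$, so its neighbour $y$ is not in $\bar x_0$. But $y$ is within distance $2$ of $x_0$, so by $(*)$ it is adjacent to $x_0$. By symmetry, $y$ is adjacent to $x_3$. This contradicts $d(x_0,x_3)=3$.

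By Step 3 and $(*)$, any two vertices in different $N$-orbits are adjacent. Thus $\Gamma$ is complete multipartite, with the $N$-orbits as its parts. There are at least three parts by Step 1. They have a common size by Step 2, and this size is at least $2$ because $u\ne u'$. ∎

**Proof of the Theorem.** Choose $N\trianglelefteq G$ maximal such that $\Gamma_N$ is not a star. Since $\Gamma$ is nondegenerate and not $G$-basic, $N$ exists and is nontrivial. By Lemma 2, $\Gamma$ covers $\Gamma_N$.

The kernel of the action of $G$ on $\Gamma_N$ is a normal subgroup that contains $N$ and has the same orbits as $N$. By maximality it equals $N$. Hence $G/N\le\operatorname{Aut}(\Gamma_N)$, and Lemma 1 shows that $\Gamma_N\in\mathsf{LDT}(s)$ relative to $G/N$.

Every nontrivial normal subgroup of $G/N$ has the form $M/N$ with $N<M\trianglelefteq G$. The quotient $(\Gamma_N)_{M/N}\cong\Gamma_M$ is a star, again by maximality. So $\Gamma_N$ is $(G/N)$-basic. ∎

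## 3. Arbitrary normal subgroups

Applications often need the following form, in which $N$ need not be maximal.

**Corollary 3.** *Let $s\ge2$, let $\Gamma\in\mathsf{LDT}(s)$ relative to $G$, and let $N\trianglelefteq G$. Then one of the following holds.*

* *(a) $\Gamma_N$ is a star.*
* *(b) $\Gamma\cong K_{m[b]}$ with $m\ge3$, $b\ge2$, the parts are the $N$-orbits, and $\Gamma_N\cong K_m$.*
* *(c) $\Gamma$ covers $\Gamma_N$, the group $N$ is semiregular on vertices, and $\Gamma_N\in\mathsf{LDT}(s)$ relative to $G/N$.*

*Proof.* Suppose that (a) and (b) fail. By Lemma 2, $\Gamma$ covers $\Gamma_N$ and the neighbours of any vertex lie in distinct $N$-orbits.

Let $K\ge N$ be the kernel of $G$ on $\Gamma_N$. An element of $K$ that fixes a vertex must fix all its neighbours, so it is the identity by connectivity. Thus $K$ is semiregular. Given $k\in K$ and a vertex $v$, there is $n\in N$ with $v^k=v^n$, and then $k=n$. So $K=N$, and Lemma 1 gives (c). ∎

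If $\Gamma_N\cong K_{1,r}$ with $r\ge2$, then Lemma 1 with $i=1$ shows that the bipartition of $\Gamma_N$ pulls back to a bipartition of $\Gamma$. Also, $G$ fixes the centre of the star, so it is intransitive on the vertices of $\Gamma$. With this remark, Corollary 3 yields both [2, Lemma 5.3] and [2, Theorem 5.4].

## 4. Infinite graphs

Keep the definitions of Section 1, but allow infinite graphs, with no assumption of local finiteness. Stars may now be infinite, and $m$ and $b$ may be infinite cardinals.

**Corollary 4.** *The Theorem holds for infinite graphs as well.*

*Proof.* Section 2 used finiteness only to obtain a maximal member of
$$\mathcal N=\{N\trianglelefteq G:\Gamma_N\text{ is not a star}\}.$$
This set is nonempty. By Zorn's lemma, it suffices to show that the union $U$ of a nonempty chain in $\mathcal N$ belongs to $\mathcal N$. Certainly $U\trianglelefteq G$.

The graphs $K_{m[b]}$ with $m\ge3$, $b\ge2$ are excluded by hypothesis. So by Lemma 2, no element of a member of $\mathcal N$ takes a vertex to one at distance $1$ or $2$ from it. The same is therefore true of every element of $U$.

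A connected graph is not a star exactly when it has an edge whose ends both have degree at least $2$. Equivalently, it has a walk $x_0,x_1,x_2,x_3$ with $x_0\ne x_2$ and $x_1\ne x_3$. The nondegenerate graph $\Gamma$ has such a walk. By the previous paragraph, its image in $\Gamma_U$ is again such a walk. Hence $U\in\mathcal N$. ∎
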